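\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\pagestyle{myheadings} \markright{On the mass required by orbital speeds}
\title{On the mass required by orbital speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper examines the suggestion, made within 4-dimensional optical
space theory, that the speeds observed around galaxies do not call for
much dark matter. It treats isolated, regular, stationary fields of
general relativity, of any strength and with no spatial symmetry. If
bound bodies reach the speed $V$ throughout a region of volume
$4\pi R^3/3$, and the matter obeys two mild energy conditions, the total
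mass is proved to be at least $\frac12V^2(1-V^2)R$, in units $G=c=1$.
The constant $\frac12$ is the Newtonian one and cannot be increased. A
companion bound, in terms of enclosing area, applies to thin discs.
Frame dragging and nonlinearity together can therefore lower the
Newtonian requirement by a fraction of at most $V^2$, about one part in
a million for a galaxy. The exponential index proposed for optical space
does not lower it at all.

\paragraph*{\hrulefill}
\begin{description}
  \item[Key words:] Dark matter; optical space; frame dragging; mass
  inequalities
\end{description}
\end{abstract}

\section{Introduction}

In Ref.\ \cite{Almeida} Almeida described gravitation by a 4-dimensional
optical space, where proper time $\tau$ is a coordinate and time $t$ is
arc length. Every stationary field can be put in this form, provided a
term is added for rotation:\footnote{We set $G=c=1$. Greek indices run
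from $0$ to $3$ and latin indices from $1$ to $3$. Norms, products and
derivatives of spatial fields refer to $\gamma$. The operator $\Box$ and
all derivatives of time functions refer to the spacetime metric $g$.}
\begin{equation}
  \label{eq:optical}
  \dd t=\sqrt{f^{-1}\dd\tau^2+f^{-2}\gamma_{ab}\,\dd x^a\dd x^b}
  -A_a\dd x^a .
\end{equation}
Almeida took $A=0$ and an index $f^{-1/2}=\mathrm{e}^{M/r}$, and argued
from special density laws that galactic speeds could be explained without
much dark matter.

Similar claims have since been made for general relativity, with the
dragging term $A$ or the nonlinearity as the cause
\cite{Cooperstock,Balasin,Ludwig}, and the debate continues
\cite{Astesiano,Galoppo}. They have been answered in linearized theory
\cite{Ciotti,Lasenby}. The most general answer we know is that of Costa
and Nat\'ario \cite{Costa}, who assume only stationarity. They limit the
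gravitomagnetic field by observed lensing, and point out that the
nonlinear terms have a repulsive sign. We know of no published inequality
between mass and orbital speeds in the exact theory that allows rotation
and dispenses with spatial symmetry.

The present work proves such an inequality. Under the hypotheses of
Section~\ref{sec:general}, suppose that a bound body can have speed $V$
at every point of a set $K$, where $0<V<1$. Let $K$ have volume
$4\pi R^3/3$ and least enclosing area $4\pi R_A^2$. Then the total mass
satisfies
\begin{equation}
  \label{eq:main}
  M\ \ge\ \max\Bigl\{\tfrac12R,\ \tfrac38R_A\Bigr\}
  \Bigl(V^2-V^4+\tfrac13V^6\Bigr).
\end{equation}
No quantity is assumed small, and no lensing data are needed.

The Newtonian inequality $M\ge\frac12V^2R$ is a form of the classical
bound of capacity by volume \cite{Polya}, and our last step is the level
set argument of that book and of Talenti \cite{Talenti}. For static
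fields, that argument and the isoperimetric inequality of Borghini and
Fogagnolo \cite{Borghini} would already give the result. The difficulty
lies in rotation. The logarithm of $f$ is then no longer subharmonic, so
its flux through a level surface can exceed the flux at infinity that
defines $M$. Section~\ref{sec:field} constructs a substitute for this
potential and Section~\ref{sec:rays} supplies the isoperimetric
inequality. Section~\ref{sec:mass} proves Eq.~(\ref{eq:main}), and
Section~\ref{sec:index} returns to the exponential index.

\section{General stationary problem}
\label{sec:general}

Equation (\ref{eq:optical}) is equivalent to the metric
\begin{equation}
  \label{eq:metric}
  g=-f(\dd t+A)^2+f^{-1}\gamma
\end{equation}
on $\mathbb{R}\times S$, with Killing vector $\xi=\partial_t$. Observers
who follow $\xi$ are said to be at rest, and speeds are measured by them.
We make three hypotheses.

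\begin{enumerate}
\item[(a)] \emph{Regularity.} $S$ is a connected, oriented 3-manifold
without boundary, made of a compact part and the exterior of a ball in
$\mathbb{R}^3$. The fields $f>0$, $A$ and $\gamma$ are smooth and
independent of $t$. The slices of constant $t$ are spacelike, that is,
$f|A|<1$.
\item[(b)] \emph{Isolation.} For some $0<\delta<1$,
\[
  f=1-\frac{2M}{r}+O(r^{-1-\delta}),\quad A=O(r^{-1-\delta}),\quad
  \gamma_{ab}=\delta_{ab}+O(r^{-\delta}),
\]
and each differentiation improves the remainders by a factor $1/r$. Thus
$M$ is the mass measured by distant orbits.
\item[(c)] \emph{Matter.} Einstein's equations and the null energy
condition hold. The sum of any two principal stresses, measured at rest,
is non-negative.
\end{enumerate}
Condition (c) is met by collisionless particles of any speed, by fluids
with non-negative density and pressure, by electromagnetic fields, and by
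mixtures of these.

Let $\cR_{\alpha\beta}$ be the components of the Ricci tensor of $g$ in
an orthonormal rest frame, divided by $f$. With energy density $\rho$ and
stress $P$ we have $\cR_{00}=4\pi(\rho+\tr P)/f$. For every unit spatial
direction $e$, condition (c) says
\begin{equation}
  \label{eq:energy}
  \cR_{00}+\cR_{ee}\ge2|\cR_{0e}|,\qquad \cR_{00}\ge\cR_{ee}.
\end{equation}
Hence $\cR_{00}\ge|\cR_{ee}|$, and for $0\le v\le1$,
\[
  \cR_{00}+2v\cR_{0e}+v^2\cR_{ee}\ge(1-v)(\cR_{00}-v\cR_{ee})\ge0 .
\]
So the Ricci tensor is non-negative on all causal vectors.

Put $y=\nabla\ln f$ and $H=f\curl A$. The field equations of a stationary
metric are \cite{Geroch,Stephani}
\begin{align}
  \Delta\ln f&=2\cR_{00}-|H|^2, \label{eq:f}\\
  \curl(fH)&=2fJ, \label{eq:H}\\
  \Ric(\gamma)_{ab}&=\tfrac12(y_ay_b+H_aH_b)+\cR_{ab}
  -\cR_{00}\delta_{ab}, \label{eq:ricci}
\end{align}
in a frame orthonormal for $\gamma$. Here $J_a=\pm\cR_{0a}$, with a
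conventional sign that will not matter. We also have $\Box t=-f\dv A$,
and $\Box=f\Delta$ on functions independent of $t$.

If $\dd\mathcal{V}$ and $\dd\sigma$ are the volume and area elements of
$\gamma$, we measure sizes by
\begin{equation}
  \label{eq:measures}
  \dd\mu=f^{-1}\dd\mathcal{V},\qquad \dd\cA=f^{-1}\dd\sigma .
\end{equation}
The first is spacetime volume per unit time, and the second is proper
area measured at rest. Neither depends on the choice of slices. For a
bounded Borel set $K$ we define $R$ by $\mu(K)=4\pi R^3/3$. We define
$4\pi R_A^2$ as the infimum of $\cA(\partial D)$ over bounded open sets
$D\supset K$ with smooth boundary.

Finally, a freely falling body of speed $v$ has the conserved energy
$\sqrt{f/(1-v^2)}$ per unit mass. It is called bound if this is at most
$1$, that is, if $1-f\ge v^2$. The assumption on $K$ in
Eq.~(\ref{eq:main}) is therefore
\begin{equation}
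  \label{eq:K}
  1-f\ge V^2\quad\text{on }K .
\end{equation}

\section{The gravitational field}
\label{sec:field}

We first choose a harmonic time and show that it respects causality. We
then bound $A$ by $1-f$, and finally obtain a potential whose flux is
controlled by $M$. Harmonic synchronization is discussed by Minguzzi
\cite{Minguzzi}. The first step is a two-point maximum principle of the
kind surveyed in \cite{Andrews}. The second has a precursor in linearized
theory, where the null energy condition narrows the light cones in
harmonic gauge \cite{Visser}.

\subsection*{Harmonic time}

On $S$, the equation $\Delta\psi=h$ with smooth $h=O(r^{-2-\delta})$ has
a unique solution $\psi=O(r^{-\delta})$, with corresponding decay of
derivatives \cite{Lee}. Call the original time $t_0$ and its one-form
$A_0$. Solving $\Delta\psi=\dv A_0$ and putting $t=t_0+\psi$,
$A=A_0-\dd\psi$, we obtain
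\begin{equation}
  \label{eq:gauge}
  \dv A=0,\qquad\Box t=0,
\end{equation}
and (b) is preserved. We also fix a function $w>0$ with $\Delta w<0$ and
$w\to0$ at infinity.

We claim that $t$ never decreases along a future causal curve. Suppose
it does, and put $t_\pm=t\pm\epsilon w$, so that $\Box t_+<0<\Box t_-$.
For small $\epsilon>0$, the difference $t_+(q)-t_-(p)$ is negative for
some event $q$ in the causal future of an event $p$.

This difference attains its minimum. Indeed, the least travel time
$d_0(x,x')$ of light, measured by $t_0$, is the distance of the Randers
metric $|v|/f-A_0(v)$, whose geodesics are the light rays \cite{Caponio}.
By (a) and (b) it is comparable to the distance of $\gamma$. The quantity
to be minimized is
\[
  d_0(x,x')+\psi(x')-\psi(x)+\epsilon w(x)+\epsilon w(x').
\]
Since $\psi\to0$ at infinity, this is below a given negative number only
on a bounded set. It is positive for $x=x'$. The minimum is therefore
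attained by distinct events $p,q$ joined by a null geodesic
$\Gamma(\lambda)$, $0\le\lambda\le\Lambda$. We normalize its tangent by
$g(k,\xi)=-1$.

Moving $q$ on the light cone of a slightly earlier point of $\Gamma$
cannot lower $t_+$. So $\nabla t_+$ is parallel to $k$ at $q$, and
$\xi t_+=1$ fixes the factor. The same applies at $p$. Sliding each end
along the geodesic gives a second order condition as well:
\begin{equation}
  \label{eq:ends}
  \begin{aligned}
  \nabla t_+&=-k, & \nabla^2t_+(k,k)&\ge0 &&\text{at }q,\\
  \nabla t_-&=-k, & \nabla^2t_-(k,k)&\le0 &&\text{at }p.
  \end{aligned}
\end{equation}

Now take orthonormal fields $E_1,E_2$ along $\Gamma$ that are orthogonal
to $k$ throughout and to $\xi$ at both ends. They are obtained by adding
multiples of $\lambda k$ to parallel fields. The curve
$\exp_{\Gamma(\lambda)}(sE_i)$ has squared tangent $-s^2C_i+O(s^3)$,
where the curvature terms satisfy $C_1+C_2=\Ric(k,k)$. Translate it along
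$\xi$ by $\frac12s^2\int_0^\lambda(\epsilon'-C_i)\,\dd\lambda$, with any
$\epsilon'>0$. The squared tangent becomes $-\epsilon's^2+O(s^3)$, so the
curve is timelike for small $s\ne0$. Minimality, followed by
$\epsilon'\to0$, gives
\begin{equation}
  \label{eq:transverse}
  \sum_i\nabla^2t_+(E_i,E_i)\big|_q-\sum_i\nabla^2t_-(E_i,E_i)\big|_p
  \ge\int_0^\Lambda\Ric(k,k)\,\dd\lambda\ge0 .
\end{equation}

Stationarity gives $\xi\,g(\nabla t_\pm,\nabla t_\pm)=0$, hence
$\nabla^2t_\pm(k,\xi)=0$ at the respective ends. In the orthonormal frame
$u=\xi/\sqrt f$, $\sqrt f\,k-u$, $E_1$, $E_2$ we then find
\[
  \Box t_\pm=f\,\nabla^2t_\pm(k,k)+\sum_i\nabla^2t_\pm(E_i,E_i).
\]
Equations (\ref{eq:ends}) and (\ref{eq:transverse}) imply
$\Box t_+(q)\ge\Box t_-(p)$, a contradiction. The claim is proved, and it
means that
\begin{equation}
  \label{eq:a}
  a:=f|A|\le1 .
\end{equation}

\subsection*{The size of the dragging term}

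Consider $U=1/f-|A|=(1-a)/f$, which is non-negative and tends to $1$ at
infinity. We will show that $U\ge1$.

Where $A\neq0$ put $e=A/|A|$, $\ell=\nabla\ln|A|$, $\kappa=\nabla_ee$ and
$\omega=e\cdot\curl e$. The subscripts $e$ and $\perp$ denote parts along
and across $e$. Since $\curl e=\omega e+e\times\kappa$,
\begin{equation}
  \label{eq:Hsplit}
  H=a(\omega e+e\times\beta),\qquad\beta=\kappa-\ell_\perp .
\end{equation}
The transverse $2\times2$ block of $\nabla e$ has trace $-\ell_e$, by
Eq.~(\ref{eq:gauge}), and its antisymmetric part is fixed by $\omega$.
Thus
\begin{equation}
  \label{eq:kato}
  |\nabla e|^2\ge|\kappa|^2+\tfrac12\ell_e^2+\tfrac12\omega^2 .
\end{equation}
The identity $\Delta A=\Ric(\gamma)A-\curl\curl A$ and
Eqs.~(\ref{eq:f}) and (\ref{eq:H}) give
\begin{align*}
  f\Delta|A|&=a|\nabla e|^2+a\Ric(\gamma)_{ee}
  +2e\cdot(y\times H)-2J_e,\\
  f\Delta(1/f)&=|y|^2+|H|^2-2\cR_{00}.
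\end{align*}
We subtract, using Eqs.~(\ref{eq:ricci}), (\ref{eq:Hsplit}),
(\ref{eq:kato}) and $e\cdot(y\times H)=a\,y\cdot\beta$:
\begin{align*}
  f\Delta U\le{}&|y_\perp-a\beta|^2-a|\kappa|^2
  +\Bigl(1-\frac a2\Bigr)y_e^2-\frac a2\ell_e^2
  -\frac a2(1-a)^2\omega^2\\
  &-(\cR_{00}+\cR_{ee}-2J_e)-(1-a)(\cR_{00}-\cR_{ee}).
\end{align*}
The last three terms are non-positive, by Eqs.~(\ref{eq:energy}) and
(\ref{eq:a}). In terms of $Q=y+a\ell=-f\nabla U$ we have
$y_\perp-a\beta=Q_\perp-a\kappa$, and what remains is
\begin{equation}
  \label{eq:U}
  f\Delta U\le|Q_\perp|^2-2aQ_\perp\!\cdot\kappa-a(1-a)|\kappa|^2
  +\frac{2Q_ey_e-Q_e^2-(1-a)^2y_e^2}{2a}.
\end{equation}

Near a zero of $U$ we have $A\ne0$, and Eq.~(\ref{eq:U}) gives
$\Delta U\le C|\nabla U|$ for some constant $C$. By the strong minimum
principle the zero set is open. It is also closed and $U\to1$, so it is
empty. Thus $a<1$, and maximizing over $\kappa$ and $y_e$ in
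Eq.~(\ref{eq:U}) yields
\begin{equation}
  \label{eq:U2}
  f\Delta U\le\frac{|Q_\perp|^2}{1-a}+\frac{(2-a)Q_e^2}{2(1-a)^2}
  \le\frac{|\nabla U|^2}{U^2}.
\end{equation}

Suppose that $\inf U<1$. For small $\epsilon>0$, the function
$U+\epsilon w$ attains its minimum in a compact set independent of
$\epsilon$. If $A\ne0$ at the minimum, Eq.~(\ref{eq:U2}) gives
\[
  0\le\Delta(U+\epsilon w)\le C\epsilon^2|\nabla w|^2+\epsilon\Delta w,
\]
with $C$ independent of $\epsilon$. This is false for small $\epsilon$.

If $A=0$ at the minimum, then $1/f+\epsilon w$ has the same minimum at
the same point, and $|A|$ is at most the excess of this smooth function
over its minimum. So $|A|$ vanishes to second order and $H=0$ at that
point. There $\Delta(1/f)\le f|\nabla(1/f)|^2$, and the same
contradiction follows. We conclude that $U\ge1$, or
\begin{equation}
  \label{eq:drag}
  f|A|\le1-f .
\end{equation}

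\subsection*{A potential with controlled flux}

Define
\[
  \zeta=-g(\nabla t,\nabla t)-1=\frac{1-a^2}{f}-1 .
\]
Equation (\ref{eq:drag}) gives $1-a^2\ge f(2-f)$, and so
\begin{equation}
  \label{eq:zeta}
  \zeta\ge1-f\ge a\ge0 .
\end{equation}

Let $t_{\alpha\beta}$ be the Hessian of $t$ in an orthonormal frame whose
time leg is along $-\nabla t$. Put $X=\sum_it_{0i}^2-t_{00}^2$, so that
$g(\nabla\zeta,\nabla\zeta)=4(1+\zeta)X$. Since $\Box t=0$, we have
$\sum_it_{ii}=t_{00}$ and hence $\sum_{ij}t_{ij}^2\ge t_{00}^2/3$.
Bochner's identity then gives
\[
  \Box\zeta=-2t_{\alpha\beta}t^{\alpha\beta}-2\Ric(\nabla t,\nabla t)
  \le4X+\tfrac43t_{00}^2 .
\]
In this frame $\xi$ has speed $a$. The relation $\xi\zeta=0$ therefore
implies $t_{00}^2\le a^2\sum_it_{0i}^2$, that is,
$t_{00}^2\le a^2X/(1-a^2)$. Thus $\Box\zeta\le4X/(1-a^2)$. Where
$\zeta<1$ we may use $a\le\zeta$ to get
\[
  \Delta\zeta\le\frac{|\nabla\zeta|^2}{(1+\zeta)(1-a^2)}
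  \le\frac{|\nabla\zeta|^2}{1-\zeta},
  \qquad\text{so}\qquad
  \dv\bigl[(1-\zeta)\nabla\zeta\bigr]\le0 .
\]
At infinity $\zeta=2M/r+O(r^{-1-\delta})$. Integration over $\{\zeta<s\}$
gives, for every regular value $0<s<1$,
\begin{equation}
  \label{eq:flux}
  (1-s)\int_{\zeta=s}|\nabla\zeta|\,\dd\sigma\le8\pi M .
\end{equation}

\section{Light rays and enclosed volume}
\label{sec:rays}

We need to know that a bounded open set $D$ with smooth boundary and
$\mu(D)=4\pi R_D^3/3$ satisfies
\begin{equation}
  \label{eq:iso}
  \cA(\partial D)\ge4\pi R_D^2 .
\end{equation}
For static fields this is proved in \cite{Borghini}. To allow rotation we
transport $D$ to a distant sphere along light rays. The method is the
needle decomposition of Klartag \cite{Klartag}, used for isoperimetry on
open spaces by Cavalletti and Manini \cite{CM,Manini}. Transport along
null hypersurfaces is reviewed in \cite{CMM}.

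Let $d$ be the light travel time measured by $t$. It is the distance of
the Randers metric $|v|/f-A(v)$, which is at least $|v|$ by
Eq.~(\ref{eq:drag}). When $g(k,\xi)=-1$, the affine parameter of a ray is
arc length for $\gamma$, so affine length never exceeds travel time.

Let $\Sigma$ be the sphere $r=L$. After rescaling by $1/L$, the metric
converges smoothly to the Euclidean one away from the origin as
$L\to\infty$. Fastest rays from $\overline D$ to $\Sigma$ thus take a
time $(1+o(1))L$. They meet $\Sigma$ only once, at an angle $o(1)$ with
the outward normal, uniformly over all such rays.

Put $\bar m=\mu(D)/\cA(\Sigma)$. Kantorovich duality
\cite[Theorem 5.10]{Villani} provides a coupling of $\mu|_D$ with
$\bar m\cA|_\Sigma$ and a continuous function $T_0$ on $\overline D$,
with the following property. The coupling is concentrated on pairs
$(x,x')$ for which $x$ attains the minimum in
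\begin{equation}
  \label{eq:arrival}
  T(x')=\min_{x\in\overline D}\,[\,T_0(x)+d(x,x')\,].
\end{equation}
We call such an $x$ a source of $x'$. If each $x$ emits a flash at time
$T_0(x)$, then $T(x')$ is the time of first arrival at $x'$.

The function $T$ is semiconcave on $\Sigma$, because the functions
$d(x,\cdot)$ are uniformly so. A semiconcave function has a second order
expansion almost everywhere, and agrees with a $C^2$ function outside a
set of arbitrarily small measure \cite{Alberti,Imomkulov}. Up to a null
set, $\Sigma$ is therefore a countable disjoint union of Borel sets
$Z_j$, at whose points $T$ agrees to second order with a $C^2$ function
$T_j$.

For $x'\in Z_j$, first variation shows that a fastest ray from any source
is orthogonal to the spacetime surface $t=T_j$, $r=L$. Only one null
normal of this surface points outwards, so all the sources of $x'$ lie on
one ray. Give it the affine parameter $\lambda$, with $\lambda=0$ at
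$x'$. Let $\lambda_1$ mark its earliest source and $\lambda_2$ its last
point in $\overline D$.

On $\lambda_1<\lambda\le0$ there is no focal point of the surface. If
there were, second variation would give arrivals near $x'$ earlier than
$T$ allows \cite[Chapter 10]{ONeill}. Nor can the rays of two different
points meet in this range. If they did, following the ray that gets there
first and then switching to the other would give a fastest path with a
corner.

Let $Y^2\dd\cA(x')$ be the cross section of the beam that reaches the
element $\dd\cA(x')$. The measure $\mu$ is the spacetime volume form
contracted with $\xi$, and $g(k,\xi)=-1$. Hence the $C^1$ map from
$(x',\lambda)$ to $S$ has the Jacobian
\begin{equation}
  \label{eq:jacobian}
  \dd\mu=Y^2\,\dd\lambda\,\dd\cA(x').
\end{equation}
By Eq.~(\ref{eq:measures}), a beam that crosses a surface at an angle
$\vartheta$ to its normal covers the area $Y^2\dd\cA(x')/\cos\vartheta$.
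In particular $Y_0:=Y(0)=1-o(1)$. Raychaudhuri's equation and the null
energy condition make $Y$ concave on $(\lambda_1,0]$.

Every Borel set $Z\subset Z_j$ receives the measure $\bar m\cA(Z)$ from
its sources. By Eq.~(\ref{eq:jacobian}), for almost every $x'$,
\[
  \bar m\le\int_{\lambda_1}^{\lambda_2}Y^2\,\dd\lambda ,
\]
and in particular $\lambda_1<\lambda_2$. Put $Y_2=Y(\lambda_2)$. If
$Y_2<Y_0$, concavity gives $Y'\ge(Y_0-Y_2)/|\lambda_2|$ on
$(\lambda_1,\lambda_2)$, so
\[
  \bar m\le\frac{|\lambda_2|\,Y_2^3}{3(Y_0-Y_2)} .
\]
Now $\bar m=(1+o(1))R_D^3/3L^2$ and $|\lambda_2|\le(1+o(1))L$. In every
case, therefore, $Y_2\ge(1-o(1))R_D/L$, uniformly in $x'$. Different rays
leave $D$ at different points, and the area formula gives
\[
  \cA(\partial D)\ge\int_\Sigma Y_2^2\,\dd\cA
  \ge(1-o(1))\,4\pi R_D^2 .
\]
Letting $L\to\infty$ proves Eq.~(\ref{eq:iso}).

\section{Mass dependence on speed and size}
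\label{sec:mass}

We can now prove Eq.~(\ref{eq:main}). Let $K$ be non-empty and satisfy
Eq.~(\ref{eq:K}). For $0<s<V^2$ the set $D_s=\{\zeta>s\}$ is bounded and,
by Eq.~(\ref{eq:zeta}), contains $K$. Write $\mu(D_s)=4\pi R_s^3/3$, so
that $R_s\ge R$ and $R_s$ is non-increasing. For almost every $s$ the
coarea formula gives
\[
  -4\pi R_s^2\,\frac{\dd R_s}{\dd s}\ge
  \int_{\zeta=s}\frac{\dd\sigma}{f|\nabla\zeta|}.
\]
On this level surface $f\ge1-s$. The Cauchy--Schwarz inequality and
Eq.~(\ref{eq:flux}) then give
\[
  -4\pi R_s^2\,\frac{\dd R_s}{\dd s}\;\frac{8\pi M}{1-s}
  \ge\Bigl(\int_{\zeta=s}\frac{\dd\sigma}{\sqrt f}\Bigr)^2
  \ge(1-s)\,\cA(\partial D_s)^2 .
\]
By Eq.~(\ref{eq:iso}) and the definition of $R_A$, we have
$\cA(\partial D_s)\ge4\pi\max\{R_s,R_A\}^2$. Hence
\begin{equation}
  \label{eq:ode}
  (1-s)^2\le-2M\,\frac{R_s^2}{\max\{R_s,R_A\}^4}\,
  \frac{\dd R_s}{\dd s}.
\end{equation}
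We integrate from $0$ to $V^2$. Jumps of the monotone function $R_s$ can
only strengthen the inequality, and so
\[
  V^2-V^4+\tfrac13V^6\le2M\int_R^\infty
  \frac{r^2\,\dd r}{\max\{r,R_A\}^4}.
\]
The last integral is at most $1/R$. It is also at most
$1/(3R_A)+1/R_A=4/(3R_A)$. This proves Eq.~(\ref{eq:main}).

The mass so required must be supplied by matter. Put
$M_T=\int(\rho+\tr P)\,\dd\mu$. Integrating Eq.~(\ref{eq:f}) gives
\begin{equation}
  \label{eq:tolman}
  M=M_T-\frac1{8\pi}\int|H|^2\,\dd\mathcal{V}\le M_T ,
\end{equation}
which is the repulsive sign noted in \cite{Costa}.

For $M_T$ the correction in $V$ is absent altogether. Integrating
Eq.~(\ref{eq:f}) over $\{1-f>s\}$ bounds $\int|y|\,\dd\sigma$ on its
boundary by $8\pi M_T$. The coarea integral is now
$\int\dd\sigma/(f^2|y|)$. Repeating the argument with $1-f$ in place of
$\zeta$ gives Eq.~(\ref{eq:ode}) with $1$ on the left and $M_T$ for $M$,
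so
\begin{equation}
  \label{eq:matter}
  M_T\ge\max\Bigl\{\tfrac12R,\ \tfrac38R_A\Bigr\}V^2 .
\end{equation}
In a static field $M_T=M$.

The constant $\frac12$ is optimal in both inequalities. Take a smooth
static spherical body that obeys (c), such as a cluster of particles on
circular orbits. Outside it $f=1-2M/r$ and $\dd\mu=4\pi r^2\dd r$. The
ball $r\le2M/V^2$ satisfies Eq.~(\ref{eq:K}), and $V^2R/2M\to1$ as
$V\to0$. For a flat disc of radius $b$, Euclidean geometry gives
$R_A=b/\sqrt2$, so Eq.~(\ref{eq:main}) asks for about $0.265\,V^2b$. The
Newtonian minimum for a disc, whose capacity is $2b/\pi$, is
$V^2b/\pi\approx0.318\,V^2b$.

The speed $V$ can be read directly from spectra. An observer at rest at
infinity sees a body of speed $v$ with the shift
\[
  1+z=\frac{1-v\cos\vartheta}{\sqrt{f(1-v^2)}},
\]
where $\vartheta$ is the angle between the velocity and the emitted ray.
For a bound body $v\le\sqrt{1-f}$, so $1+z$ lies between the two numbers
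$(1\pm\sqrt{1-f})^{-1}$. Whatever path the light takes, an observed shift
$z$ thus establishes Eq.~(\ref{eq:K}) at the emitter with
$V=|z|/(1+z)$.

There is also a form for speeds that vary. Let a bound population be
distributed with probability density at most $3/(4\pi R^3)$ relative to
$\mu$, and put $\varphi(s)=s-s^2+s^3/3$, which is increasing. By
Eq.~(\ref{eq:main}), the fraction of bodies with $\varphi(v^2)\ge\chi$ is
at most $\min\{1,(2M/\chi R)^3\}$. Integration over $\chi>0$ gives
\begin{equation}
  \label{eq:mean}
  M\ge\tfrac13R\,\bigl\langle v^2(1-v^2)\bigr\rangle .
\end{equation}

\section{The exponential index and galaxies}
\label{sec:index}

The optical space of Ref.\ \cite{Almeida} is
$\dd t^2=\eta^2(\dd\tau^2+\delta_{ab}\dd x^a\dd x^b)$, with
$\eta=\mathrm{e}^{\Phi}$ and $\Phi$ the Newtonian potential, counted
positive. It need not obey (c), so we treat it separately. Let $\Phi$
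come from a smooth, non-negative density of compact support and total
mass $M$.

Here $f=\mathrm{e}^{-2\Phi}$, and Eq.~(\ref{eq:K}) becomes
$\Phi\ge-\frac12\ln(1-V^2)$. The flux of $\Phi$ through any level surface
is at most $4\pi M$. The argument of Section~\ref{sec:mass}, with
Euclidean volumes and areas, gives
\begin{equation}
  \label{eq:exp}
  M\ge\max\Bigl\{\tfrac12R,\ \tfrac38R_A\Bigr\}\ln\frac1{1-V^2}.
\end{equation}
This is never below the Newtonian requirement.

The contrary conclusion of Ref.\ \cite{Almeida} comes from inserting the
enclosed mass $M(r)=M_0r$ into $\mathrm{e}^{M/r}$, which makes the index
constant. That substitution omits the potential of the outer shells. In
fact $\Phi'=-M(r)/r^2$, and the radial Euler--Lagrange equation of a
circular orbit reads $\Phi'+\eta^2r(\dd\phi/\dd t)^2=0$. The local speed
therefore obeys $v^2=M(r)/r$ exactly, as in Newton's theory.

As an illustration, suppose that bound stars reach $400$~km/s throughout
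a volume with $R=20$~kpc. Equations (\ref{eq:main}) and (\ref{eq:exp})
both require about $3.7\times10^{11}$ solar masses, whatever the shape of
the system. Each differs from the Newtonian figure by less than two parts
in a million.

\section{Conclusion}

It has been proved that the Newtonian lower bound on the mass needed to
bind fast bodies survives in exact general relativity, up to the factor
$1-V^2$. The proof needs no spatial symmetry and no assumption on the
strength of the field. Bars, warps, rotation and relativistic matter are
all allowed, provided that the field is stationary. The exponential index
of optical space obeys the Newtonian bound with no loss.

The limits of the result are those of its hypotheses. It does not cover
time dependent fields, black holes, ergoregions, singular sources or
non-standard conditions at infinity. It assumes that the observed bodies
are bound, and it uses only that fact. Where orbits are known to be
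circular, more mass may be required, twice as much in the spherical
Newtonian case. We have not determined the best constant in the area
bound, nor whether $M\ge\frac12V^2R$ holds exactly for rotating fields.
Within these hypotheses, a galaxy whose visible matter falls short of
Eq.~(\ref{eq:main}) must contain unseen matter.

\end{document}
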